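\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \remarks {\noindent {\bf Remarks.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \E {\mathbb{E}}
\def \OO {\mathcal{O}}
\def \a {\alpha}
\def \diam {{\rm diam}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{The optimal bound for random intersections \\ of two convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Suppose that symmetric convex bodies $K$ and $L$ in $\R^n$ have sections of
diameter at most $1$, of dimensions $k$ and $n-ak$, and let $U \in \OO(n)$ be
Haar distributed. Vershynin \cite{V} showed that for small $a$ this forces
$\diam(K \cap UL) \le C^{n/k}$ with probability at least $1-e^{-n}$.
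Rudelson and Vershynin \cite{RV} made the estimate polynomial: if $a < 0.03$ and
$t > C(n/k)^{Ca}$, then the diameter exceeds $tn/k$ with probability less than
$(ct)^{-k/16}$.

This note finds the correct bound and the correct tail, up to absolute constants,
for all dimensions of the two sections. In the situation above the bound has
order $\sqrt{n/k}$, and any fixed $a<1$ is allowed. The sections may even have
complementary dimensions.

Throughout, sections pass through the origin, and $C, c$ are positive absolute
constants that may change from line to line. We write $D$ for the unit Euclidean
ball, $P_E$ for the orthogonal projection onto a subspace $E$, and
$Z_E = \{ x : |P_E x| \le 1 \}$ for the cylinder over $D \cap E$.

\begin{theorem}                     \label{main}
  Let $1 \le k, l \le n$ and $k + l \ge n$, and put $d = k+l-n+1$.
  Let $K$ and $L$ be symmetric closed convex sets in $\R^n$. Suppose that $K$ has
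  a $k$-dimensional section and $L$ has an $l$-dimensional section, each of
  diameter at most $1$. Then for all $t \ge 1$
  $$
  \P \Big\{ \diam(K \cap UL) > Ct \, \frac{\sqrt{kl}}{d} \Big\} \le t^{-d}.
  $$
\end{theorem}

Only the value of $C$ can be improved here.

\begin{theorem}                     \label{sharp}
  Let $k, l, d$ be as above, with $k, l \le n-1$, and let $E$ and $F$ be
  subspaces of dimensions $k$ and $l$. The sets $K = \frac12 Z_E$ and
  $L = F^\perp$ satisfy the hypotheses of Theorem \ref{main}, and for all $t \ge 1$
  $$
  \P \Big\{ \diam(K \cap UL) > ct \, \frac{\sqrt{kl}}{d} \Big\} \ge \frac12 \, t^{-d}.
  $$
\end{theorem}

For an example with convex bodies, intersect $\frac12 Z_E$ and
$\frac12 Z_F \supset F^\perp$ with a large ball.

\medskip

\remarks
{\bf 1.} With $l = n - \lfloor ak \rfloor$, Theorem \ref{main} gives for every
$0<a<1$ and $t \ge 1$
$$
\P \Big\{ \diam(K \cap UL) > \frac{Ct}{1-a} \sqrt{n/k} \Big\} \le t^{-(1-a)k}.
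$$
In particular, the bound $C(n/k)^2$ stated in \cite{RV} with probability $1-e^{-k}$
becomes $C\sqrt{n/k}$, for all $a \le 1/2$. At the probability level $1-e^{-n}$
we recover the bound $C^{n/k}$ of \cite{V}. By Theorem \ref{sharp}, exponential
growth in $n/k$ is unavoidable at that level once $ak \ge 1$.

{\bf 2.} If $k+l = n$, the diameter is at most $Ct\sqrt{k(n-k)}$ with probability
at least $1-1/t$. If $k+l<n$ there is no bound, since $Z_E \cap UZ_F$ always
contains a line.

{\bf 3.} Take for $L$ a subspace. If $K$ has a section $K \cap E$ of codimension $p$
and diameter at most $1$, and $H$ is a random subspace of codimension $q \ge p$, then
\begin{equation}                    \label{sections}
\P \Big\{ \diam(K \cap H) > Ct \, \frac{\sqrt{(n-p)\,q}}{q-p+1} \Big\} \le t^{-(q-p+1)}.
\end{equation}
This too is optimal, by Theorem \ref{sharp}. Results of this kind were obtained in
\cite{GMT} and \cite{V}. For $q > Cp$, the order $\sqrt{n/q}$ follows from the work of
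Litvak and Tomczak-Jaegermann \cite{LT}. For all $q>p$, Litvak, Pajor and
Tomczak-Jaegermann \cite{LPT} proved a bound of the form $(C\sqrt{n/q})^{q/(q-p)}$.
(For these two results we rely on the account in \cite{GLTV}. As far as we recall,
\cite{LPT} also has a version for two bodies, with a similar loss in the exponent.)

The closest result to \eqref{sections} is due to Gu\'edon, Litvak, Tatarko and
Vritsiou \cite[Corollary 1.4]{GLTV}. For large $t$, and without assuming symmetry,
they obtain the bound
$$
C \, \|P_E\|_{K \to K} \; t \sqrt{\log t} \; \frac{\sqrt{nq}}{q-p+1}
$$
outside an event of probability $3t^{-(q-p+1)} + pe^{-cq}$. The factor
$\|P_E\|_{K \to K}$, the norm of $P_E$ on the space with unit ball $K$, can be
arbitrarily large. For symmetric bodies, \eqref{sections} removes this factor,
the logarithm and the term $pe^{-cq}$.

\medskip

The proof replaces covering arguments by two exact comparisons with cylinders.
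The first concerns the support function $h_A(y) = \sup_{x \in A} \ip{x}{y}$ of a
random section. The second passes from one body to two by means of convex cones.
From \cite{V} we take the idea of lifting a projection of the polar body by an odd
map and applying a waist inequality.

We need Gromov's waist inequality \cite{G, Me} in the form proved by Akopyan and
Karasev \cite[Theorem 4.1]{AK}:
\begin{quote}
  If $f : S^{N-1} \to \R^p$ is odd and continuous and $p \le N-1$, then for every
  $\varepsilon > 0$ the $\varepsilon$-neighborhood of $f^{-1}(0)$ has at least the
  measure of the $\varepsilon$-neighborhood of an equatorial sphere $S^{N-1-p}$.
\end{quote}
For a closed set $A$ in the sphere and a unit vector $\eta$, the number $h_A(\eta)$
is the cosine of the geodesic distance from $\eta$ to $A$. Hence, if $\eta$ is uniform
on $S^{N-1}$ and $V$ is a subspace of dimension $N-p$, then
\begin{equation}                    \label{waist}
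\P \{ h_{f^{-1}(0)}(\eta) \le s \} \le \P \{ |P_V \eta| \le s \}, \qquad s \ge 0.
\end{equation}

Let $\chi_j$ denote the length of a standard Gaussian vector in $\R^j$. For integers
$j, r \ge 1$ and $u>0$,
\begin{equation}                    \label{chi}
\E \chi_j^r \le (j+r-1)^{r/2}, \qquad
\P \{ \chi_r \le u \} \le (Cu/\sqrt{r})^r.
\end{equation}
The first estimate follows from $\E \chi_j^{2r} = j(j+2) \cdots (j+2r-2)$ by the
Cauchy--Schwarz and arithmetic-geometric mean inequalities. The second follows by
bounding the Gaussian density by its maximum.

\begin{lemma}                       \label{one body}
  Let $K$ be a symmetric convex body in $\R^n$, and let $E$ be a subspace of dimension
  $1 \le k \le n-1$ with $K \cap E \subset {\rm int}\, D$. Let $H$ be a uniformly
  distributed subspace of dimension $0 \le j \le n$, and let $g$ be an independent
  standard Gaussian vector. Then for every $\lambda > 0$
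  \begin{equation}                  \label{comparison}
  \P \{ h_{K \cap H}(g) \ge \lambda \} \le \P \{ h_{Z_E \cap H}(g) > \lambda \}.
  \end{equation}
  Moreover, if $1 \le j \le k$ and $r = k-j+1$, then
  \begin{equation}                  \label{cylinder tail}
  \P \{ h_{Z_E \cap H}(g) \ge \lambda \}
  \le \Big( \frac{C}{\lambda} \sqrt{\frac{k(n-j+1)}{r}} \Big)^r.
  \end{equation}
\end{lemma}

\proof
For $j=0$ both sides of \eqref{comparison} vanish. For $j>k$ the set $Z_E \cap H$
contains a line, so the right side equals $1$. Assume therefore that $1 \le j \le k$.

Write $P_H g = \rho \eta$ with $\rho = |P_H g|$, and put
$$
W = H^\perp \oplus \R\eta, \qquad N = \dim W = n-j+1, \qquad V = E \cap W.
$$
The variable $\rho$ is distributed as $\chi_j$ and is independent of $(H,\eta)$.
The law of the pair $(W,\eta)$ is invariant under $\OO(n)$. So $W$ is uniformly
distributed, $\dim V = k+N-n = r$ almost surely, and {\em given $W$, the vector
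$\eta$ is uniform on the unit sphere of $W$}. Note also that $h_A(g) = \rho\, h_A(\eta)$
for $A \subset H$.

If $x \in K \cap H$ and $w \in K^\circ \cap W$, then
$w - \ip{w}{\eta}\eta \in H^\perp$, whence
$\ip{x}{\eta} \ip{w}{\eta} = \ip{x}{w} \le 1$. Thus
\begin{equation}                    \label{product}
h_{K \cap H}(\eta) \le 1 / h_{K^\circ \cap W}(\eta).
\end{equation}
For the cylinder we claim that almost surely
\begin{equation}                    \label{equality}
h_{Z_E \cap H}(\eta) = 1/|P_V \eta|.
\end{equation}
Since $Z_E^\circ \cap W = D \cap V$, the argument for \eqref{product} gives
``$\le$''. Conversely, let $v = P_V \eta$, which is almost surely nonzero. As
$V^\perp = E^\perp + W^\perp$, we can write $\eta - v = y + u$ with $y \in E^\perp$
and $u \in W^\perp = H \cap \eta^\perp$. The vector $x = \eta - u = v + y$ lies in $H$
and satisfies $P_E x = v$ and $\ip{x}{\eta} = 1$. So $x/|v| \in Z_E \cap H$, and
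\eqref{equality} follows.

Next we bound $h_{K^\circ \cap W}(\eta)$ from below. The set $P_E K^\circ$ is the polar
of $K \cap E$ in $E$, so its relative interior contains $D \cap E$. For
$z \in P_E K^\circ$, let $\varphi(z)$ be the unique shortest vector $y \in E^\perp$ with
$z+y \in K^\circ$. The map $\varphi$ is odd. It is also continuous on $D \cap E$.
Indeed, $|\varphi|$ is convex, hence continuous on the relative interior of
$P_E K^\circ$. So if $z_i \to z$ in $D \cap E$, every limit point $y$ of the bounded
sequence $\varphi(z_i)$ satisfies $z+y \in K^\circ$ and $|y| = |\varphi(z)|$, which
means that $y = \varphi(z)$.

Fix $W$, and define on its unit sphere
$$
f(w) = P_{E^\perp} w - \varphi(P_E w).
$$
This is an odd continuous map into a space of dimension $n-k = N-r$, and its zero set
lies in $K^\circ \cap W$. We apply \eqref{waist} conditionally on $W$ and $\rho$.
Together with \eqref{product} it gives
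$$
\P \{ h_{K \cap H}(g) \ge \lambda \}
\le \P \{ h_{K^\circ \cap W}(\eta) \le \rho/\lambda \}
\le \P \{ |P_V \eta| \le \rho/\lambda \}.
$$
By \eqref{equality}, and since $\rho$ has no atoms, the last probability equals the
right side of \eqref{comparison}. It also equals the left side of \eqref{cylinder tail}.

It remains to estimate this probability. Given $W$, the product of $\eta$ with an
independent $\chi_N$ is a standard Gaussian vector in $W$, and
$\P \{ \chi_N^2 \le 2N \} \ge 1/2$. Hence by \eqref{chi}
$$
\P \{ |P_V \eta| \le s \} \le 2\, \P \{ \chi_r \le s\sqrt{2N} \}
\le \big( Cs \sqrt{N/r} \big)^r.
$$
Substitute $s = \rho/\lambda$ and use $\E \rho^r \le (j+r-1)^{r/2} = k^{r/2}$.
\endproof

To handle two bodies we use the conic kinematic formula, see
\cite[Section 6.5]{SW} or \cite[Section 5]{ALMT}:
\begin{quote}
  A closed convex cone $\Gamma$ in $\R^n$ has intrinsic volumes
  $v_0(\Gamma), \ldots, v_n(\Gamma) \ge 0$, whose sum is $1$. A subspace of dimension
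  $j$ has $v_j = 1$. If at least one of the closed convex cones $\Gamma, \Gamma'$ is
  not a subspace, then
  $$
  \P \{ \Gamma \cap U\Gamma' \ne \{0\} \}
  = 2 \sum_{i+j-n \ \text{positive and odd}} v_i(\Gamma) \, v_j(\Gamma').
  $$
\end{quote}
Let $H_j$ be a uniformly distributed subspace of dimension $j$. If $\Gamma$ is not
a subspace, we can apply the formula both to $\Gamma'$ and to subspaces, and get
\begin{equation}                    \label{mixture}
\P \{ \Gamma \cap U\Gamma' \ne \{0\} \}
= \sum_{j=0}^n v_j(\Gamma') \, \P \{ \Gamma \cap H_j \ne \{0\} \}.
\end{equation}
This identity is also trivially true for $\Gamma = \{0\}$.

Let $A$ be a symmetric convex body or a cylinder, with gauge $\|\cdot\|_A$; thus
$\|x\|_{Z_E} = |P_E x|$. For $y \in \R^n$ we consider the closed convex cone
$$
\Gamma_A(y) = \{ x \in \R^n : \|x\|_A \le \ip{x}{y} \}.
$$

\begin{lemma}                       \label{two bodies}
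  Let the pairs $K, E$ and $L, F$ both satisfy the assumptions of Lemma \ref{one body}.
  Let $g, g'$ be standard Gaussian vectors, with $g, g', U$ independent. For
  $\lambda>0$ put $y = g/\lambda$ and $y' = g'/\lambda$. Then
  $$
  \P \{ \Gamma_K(y) \cap U\Gamma_L(y') \ne \{0\} \}
  \le \P \{ \Gamma_{Z_E}(y) \cap U\Gamma_{Z_F}(y') \ne \{0\} \}.
  $$
\end{lemma}

\proof
If $\Gamma_K(y) \cap H_j \ne \{0\}$, then $h_{K \cap H_j}(y) \ge 1$. On the other hand,
if $h_{Z_E \cap H_j}(y) > 1$, then $\Gamma_{Z_E}(y) \cap H_j \ne \{0\}$. So
\eqref{comparison} yields, for every $j$,
\begin{equation}                    \label{angles}
\P \{ \Gamma_K(y) \cap H_j \ne \{0\} \} \le \P \{ \Gamma_{Z_E}(y) \cap H_j \ne \{0\} \},
\end{equation}
where the probability is over the independent $y$ and $H_j$.

Identity \eqref{mixture} applies to both of these cones. Indeed, $\Gamma_K(y)$ contains
no line, so it is either $\{0\}$ or not a subspace. The cone $\Gamma_{Z_E}(y)$ almost
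surely contains $P_{E^\perp} y$ but not $-P_{E^\perp} y$. Averaging \eqref{mixture} over
$y$ and using \eqref{angles} together with $v_j \ge 0$, we find that for every fixed
closed convex cone $\Gamma'$
$$
\P \{ \Gamma_K(y) \cap U\Gamma' \ne \{0\} \}
\le \P \{ \Gamma_{Z_E}(y) \cap U\Gamma' \ne \{0\} \}.
$$
Conditioning on $y'$, we use this with $\Gamma' = \Gamma_L(y')$ to replace $K$ by $Z_E$.
Since $U^{-1}$ is also Haar distributed, the same argument conditionally on $y$ then
replaces $L$ by $Z_F$.
\endproof

\medskip

\noindent {\bf Proof of Theorem \ref{main}. }
If $k=n$ or $l=n$, then $\diam(K \cap UL) \le 1$ and $\sqrt{kl}/d \ge 1/2$, so there is
nothing to prove. Let $k, l \le n-1$; then $d \le \min(k,l)$. Denote by $E$ and $F$
the subspaces of the given sections.

By intersecting $K$ and $L$ with balls of increasing radii and passing to the limit, we
may assume that they are compact. The given sections lie in $\frac12 D$. So after adding
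a small ball to $K$ and $L$, we may assume that they are convex bodies with
$K \cap E \subset {\rm int}\, D$ and $L \cap F \subset {\rm int}\, D$. Put
$R = \max \{ |x| : x \in K \cap UL \}$. It suffices to show that for all $\tau>0$
\begin{equation}                    \label{goal}
\P \{ R > \tau \} \le \Big( \frac{C\sqrt{kl}}{d\,\tau} \Big)^d.
\end{equation}

We use the notation of Lemma \ref{two bodies} with $\lambda = \tau\sqrt{d}$.
Fix $U$ for which $R>\tau$, and choose $x \in K \cap UL$ with $|x|>\tau$. The variables
$\ip{x}{g}$ and $\ip{x}{Ug'}$ are independent centered Gaussians of variance greater than
$\tau^2$. So with probability at least $e^{-Cd}$ both exceed $\lambda$, and in that case
$x \in \Gamma_K(y) \cap U\Gamma_L(y')$. Integrating over $U$ and applying
Lemma \ref{two bodies}, we obtain
\begin{equation}                    \label{detect}
e^{-Cd} \, \P \{ R > \tau \}
\le \P \{ \Gamma_{Z_E}(y) \cap U\Gamma_{Z_F}(y') \ne \{0\} \}.
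\end{equation}

To estimate the right side, put $H = (UF)^\perp$ and $z = g + Ug'$. The subspace $H$ is
uniformly distributed of dimension $n-l$, where $1 \le n-l \le k$. In particular,
$H \cap E^\perp = \{0\}$ almost surely. The vector $z/\sqrt2$ is standard Gaussian and
independent of $H$.

Suppose that $x \ne 0$ belongs to both cones in \eqref{detect}, that is,
$$
\lambda |P_E x| \le \ip{x}{g}, \qquad \lambda |P_{UF} x| \le \ip{x}{Ug'}.
$$
Let $s = |P_E x| + |P_{UF} x|$. Then $s>0$, because $H \cap E^\perp = \{0\}$. Since
$P_H x = x - P_{UF} x$, we have $|P_E P_H x| \le s$, so $P_H x \in s(Z_E \cap H)$.
Adding the two inequalities gives
$$
\lambda s \le \ip{P_H x}{z} + \ip{P_{UF} x}{z} \le s\, h_{Z_E \cap H}(z) + s |z|.
$$
Thus either $h_{Z_E \cap H}(z) \ge \lambda/2$ or $|z| \ge \lambda/2$. We bound the
probability of the first event by \eqref{cylinder tail} with $j = n-l$, for which $r = d$.
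For the second we use Markov's inequality and
$\E \chi_n^d \le (n+d-1)^{d/2} = (k+l)^{d/2}$. Since $k+l \le 2kl/d$, the right side of
\eqref{detect} is at most
$$
\Big( \frac{C}{\lambda} \sqrt{\frac{k(l+1)}{d}} \Big)^d
+ \Big( \frac{C\sqrt{k+l}}{\lambda} \Big)^d
\le \Big( \frac{C}{\lambda} \sqrt{\frac{kl}{d}} \Big)^d.
$$
As $\lambda = \tau\sqrt{d}$, this proves \eqref{goal}.
\endproof

\medskip

\noindent {\bf Proof of Theorem \ref{sharp}. }
Let $H = UF^\perp$ and $m = \dim H = n-l$, so that $d = k-m+1$. Let $\a$ be the
smallest angle between $H$ and $E^\perp$. Then
$\sin\a = \min \{ |P_E x| : x \in H, \ |x|=1 \}$, and therefore
$$
\diam(K \cap UL) = 1/\sin\a \ge 1/\a.
$$
The law of $\a$ does not change when $k$ and $l$ are interchanged. So we may assume
that $k \le l$, or equivalently $m \le n-k$.

We first show that
\begin{equation}                    \label{median}
\P \{ \a \le \a_0 \} \ge 1/2, \qquad \text{where } \a_0 = Cd/\sqrt{kl}.
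\end{equation}
If $l \le 2d$, this holds because $\a_0 \ge \pi/2$ for $C \ge \pi$. Otherwise
$n-k = l-d+1 \ge l/2$, and we use a test vector, as is usual in upper bounds for the
least singular value (cf.\ \cite{RV2}).

Realize $H$ as the range of an $n \times m$ standard Gaussian matrix $G$. Then
$G_1 = P_E G$ and $G_2 = P_{E^\perp} G$ are independent standard Gaussian matrices with
$k$ and $n-k$ rows. Let $b$ be the first column of $G_1$ and $B$ the matrix of its other
columns. Put
$$
v = (1, -w), \qquad w = (B^T B)^{-1} B^T b;
$$
for $m=1$ simply take $v=1$. The length $|G_1 v|$ is the distance from $b$ to the range
of $B$, so it is distributed as $\chi_d$. The ratio $|G_2 v|/|v|$ is distributed as
$\chi_{n-k}$. Given $B$, the vector $w$ is centered Gaussian with covariance
$(B^T B)^{-1}$. By rotation invariance, $|w|^2$ has the law of $((B^T B)^{-1})_{11}$
multiplied by an independent $\chi_{m-1}^2$. This matrix entry is the inverse squared
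distance from the first column of $B$ to the span of the others. So $|w|^2$ has the law
of a ratio $\chi_{m-1}^2 / \chi_{d+1}^2$.

By \eqref{chi}, each of these four variables $\chi_j$ lies between $c\sqrt{j}$ and
$C\sqrt{j}$ with probability at least $7/8$. Hence with probability at least $1/2$
$$
|G_1 v| \le C\sqrt{d}, \qquad
|v|^2 \ge 1 + \frac{c(m-1)}{d} \ge \frac{ck}{d}, \qquad
|G_2 v| \ge c|v|\sqrt{l}.
$$
On this event $\sin\a \le |G_1 v|/|Gv| \le Cd/\sqrt{kl}$, which proves \eqref{median}.

Since $m \le \min(k, n-k)$, the principal angles $\a_1, \ldots, \a_m$ between $H$ and
$E^\perp$ have joint density on $(0,\pi/2)^m$ proportional to
$$
\prod_{i=1}^m (\sin \a_i)^{k-m} (\cos \a_i)^{n-k-m}
\prod_{i<j} |\sin^2 \a_i - \sin^2 \a_j|.
$$
This is the classical null distribution of the canonical correlations $\cos \a_i$, see
\cite[Section 11.3]{Mu}. So the smallest angle $\a$ has density $s^{d-1}\psi(s)$, where
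$$
\psi(s) = \Big( \frac{\sin s}{s} \Big)^{d-1} (\cos s)^{n-k-m}
\int_{(s,\pi/2)^{m-1}} \prod_{i=2}^m (\sin^2 \a_i - \sin^2 s) \; d\nu(\a_2, \ldots, \a_m)
$$
for $0<s<\pi/2$, and $\nu$ is a positive measure that does not depend on $s$. Put
$\psi(s)=0$ for $s \ge \pi/2$. Each of the three factors is nonincreasing in $s$,
and hence so is $\psi$. Therefore, for $t \ge 1$,
$$
\P \{ \a < \a_0/t \}
= t^{-d} \int_0^{\a_0} s^{d-1} \psi(s/t) \, ds
\ge t^{-d} \, \P \{ \a \le \a_0 \} \ge \frac12 \, t^{-d}.
$$
On the event $\{ \a < \a_0/t \}$ the diameter exceeds $t/\a_0 = ct\sqrt{kl}/d$,
as required.
\endproof

{\small
\begin{thebibliography}{GLTV}

\bibitem[AK]{AK} A. Akopyan, R. Karasev,
{\em Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256,
Springer, 2020; arXiv:1808.07350.

\bibitem[ALMT]{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy, J. A. Tropp,
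{\em Living on the edge: phase transitions in convex programs with random data},
Inf. Inference 3 (2014), 224--294.

\bibitem[GMT]{GMT} A. Giannopoulos, V. Milman, A. Tsolomitis,
{\em Asymptotic formulas for the diameter of sections of symmetric convex bodies},
J. Funct. Anal. 223 (2005), 86--108.

\bibitem[G]{G} M. Gromov,
{\em Isoperimetry of waists and concentration of maps},
Geom. Funct. Anal. 13 (2003), 178--215.

\bibitem[GLTV]{GLTV} O. Gu\'edon, A. E. Litvak, K. Tatarko, B.-H. Vritsiou,
{\em On random diameters of convex bodies}, arXiv:2609.24131.

\bibitem[LPT]{LPT} A. E. Litvak, A. Pajor, N. Tomczak-Jaegermann,
{\em Diameters of sections and coverings of convex bodies},
J. Funct. Anal. 231 (2006), 438--457.

\bibitem[LT]{LT} A. E. Litvak, N. Tomczak-Jaegermann,
{\em Random aspects of high-dimensional convex bodies},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1745,
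Springer, 2000, 169--190.

\bibitem[Me]{Me} Y. Memarian,
{\em On Gromov's waist of the sphere theorem},
J. Topol. Anal. 3 (2011), 7--36.

\bibitem[Mu]{Mu} R. J. Muirhead,
{\em Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem[RV]{RV} M. Rudelson, R. Vershynin,
{\em On random intersections of two convex bodies}, appendix to \cite{V};
arXiv:math/0404502.

\bibitem[RV2]{RV2} M. Rudelson, R. Vershynin,
{\em The least singular value of a random square matrix is $O(n^{-1/2})$},
C. R. Math. Acad. Sci. Paris 346 (2008), 893--896.

\bibitem[SW]{SW} R. Schneider, W. Weil,
{\em Stochastic and Integral Geometry}, Springer, 2008.

\bibitem[V]{V} R. Vershynin,
{\em Isoperimetry of waists and local versus global asymptotic convex geometries},
Duke Math. J. 131 (2006), 1--16.

\end{thebibliography}
}

\end{document}
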